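\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\z}{\zeta}
\newcommand{\T}{{\mathbb T}}
\newcommand{\dd}{{\mathbb D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\h}{{\mathcal H}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\bS}{{\boldsymbol S}}
\newcommand{\bxi}{{\boldsymbol\xi}}
\newcommand{\ri}{{\rm i}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\OLA}{{\rm OL}_{\rm A}}
\newcommand{\CA}{C_{\rm A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of the trace formula for contractions]
{A short proof of the trace formula for contractions and analytic
operator Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\footnotesize

{\bf Abstract.} Malamud, Neidhardt and Peller proved that if two Hilbert space
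contractions $T_0$ and $T_1$ differ by a trace class operator, then one function
$\bxi\in L^1(\T)$ satisfies
$\trace(f(T_1)-f(T_0))=\int_\T f'(\z)\bxi(\z)\,d\z$ for all operator Lipschitz
functions $f$ analytic in the unit disk. We give a short proof that works directly
from the definition of an operator Lipschitz function. It needs no double operator
integrals, Schur multipliers, dilations or perturbation determinants. A single
square sum estimate, which comes from the parallelogram law, gives both the
existence of $\bxi$ and the passage from polynomials to all $f$.

\medskip

\begin{center}
{\bf\large Une preuve courte de la formule de trace pour les contractions}
\end{center}

\medskip

{\bf R\'esum\'e.} Nous red\'emontrons par des moyens \'el\'ementaires la formule de
trace de Malamud, Neidhardt et Peller, pour toute la classe des fonctions
analytiques lipschitziennes op\'eratorielles.

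}

\medskip

\begin{center}
{\bf\large Version fran\c caise abr\'eg\'ee}
\end{center}

\medskip

Nous donnons une nouvelle preuve du r\'esultat suivant de \cite{MNP1}.

\medskip

{\bf Th\'eor\`eme.} {\it Si deux contractions $T_0$ et $T_1$ diff\`erent d'un
op\'erateur \`a trace, une m\^eme fonction $\bxi\in L^1(\T)$ v\'erifie
\eqref{tf} pour toute $f\in\OLA$.}

\medskip

Aux points int\'erieurs du segment $[T_0,T_1]$, l'identit\'e du parall\'elogramme
fournit une estimation $\ell^2$ des orbites. Jointe au th\'eor\`eme de F. et M.
Riesz, elle donne $\bxi$. Elle permet aussi, \`a l'aide d'une matrice de Hankel,
de montrer que $f(rT_1)-f(rT_0)$ converge en norme trace quand $r\to1$.

\section{\bf Introduction}

The spectral shift function goes back to Lifshits \cite{L}. Krein constructed it
for trace class perturbations of self-adjoint operators \cite{Kr1} and of unitary
operators \cite{Kr2}, and asked for which functions his trace formula is valid.
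By an example of Farforovskaya \cite{F}, the Lipschitz condition is not enough.
The answer is the class of operator Lipschitz functions. This is due to Peller
\cite{Pe2} on the line and to Aleksandrov and Peller \cite{AP2} on the circle.

This note concerns {\it contractions}, that is, Hilbert space operators of norm at
most one. Let $\CA$ be the algebra of functions analytic in the unit disk $\dd$ and
continuous up to the circle $\T$. A function $f\in\CA$ is {\it operator Lipschitz},
written $f\in\OLA$, if there is a constant $L$ such that
\begin{equation}\label{OL}
\|f(T)-f(R)\|\le L\|T-R\|
\end{equation}
for any two contractions $T$ and $R$ on any Hilbert space. The scalar case gives
$|f'|\le L$ in $\dd$. Hence $f'$ has radial limits almost everywhere on $\T$, and
they agree almost everywhere with the derivative of $f$ along $\T$.

Let $T_0$ and $T_1$ be contractions whose difference lies in the trace class
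$\bS_1$. We call $\bxi\in L^1(\T)$ a {\it spectral shift function} for
$(T_0,T_1)$ if
\begin{equation}\label{tf}
\trace\big(f(T_1)-f(T_0)\big)=\int_\T f'(\z)\bxi(\z)\,d\z
\end{equation}
for all analytic polynomials $f$. Malamud, Neidhardt and Peller \cite{MNP1,MNP2}
showed that such a function always exists and that \eqref{tf} then holds for every
$f\in\OLA$. This is the theorem we prove.

Two proofs are known to us; see also the account in \cite{MNP4}. Both start from
the representation
$$
\frac{f(z)-f(w)}{z-w}=\sum_n\varphi_n(z)\psi_n(w),\qquad
\varphi_n,\psi_n\in\CA,\quad
\sup_\dd\sum_n\big(|\varphi_n|^2+|\psi_n|^2\big)<\infty,
$$
of \cite[Theorems 3.9.1 and 3.9.2]{AP1}, which rests on the description of Schur
multipliers. With it they differentiate $f$ in the strong operator topology along
the segment $[T_0,T_1]$, compute traces of double operator integrals over
semi-spectral measures, and reach \eqref{tf} with a measure in place of
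$\bxi\,d\z$. The first proof \cite{MNP1,MNP2} gets absolute continuity from
perturbation determinants of dissipative operators \cite{MN}. The second and
simpler one \cite[\S\,4]{MNP3} gets it from the Sz.-Nagy--Foia\c s theorem on the
spectral type of unitary dilations. The short argument of Chattopadhyay and Sinha
\cite{CS} assumes that one of the contractions is strict.

We use none of these tools and differentiate only power series. Although $\OLA$ is
nonseparable, we show in \S\,2 that $f(rT_1)-f(rT_0)$ tends to $f(T_1)-f(T_0)$ in
the trace norm as $r\to1$. This reduces the theorem to polynomials, which are
treated in \S\,3. Apart from textbook functional analysis and Fatou's theorem on
radial limits, the proof quotes two classical results:
\begin{itemize}
\item {\it von Neumann's inequality} \cite{SNF}: $\|p(T)\|\le\max_\T|p|$ for a
contraction $T$ and an analytic polynomial $p$;
\item {\it the F. and M. Riesz theorem} \cite{Ko}: a complex measure on $\T$ that
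annihilates all analytic polynomials is absolutely continuous.
\end{itemize}

Several ideas are borrowed. Integration along the segment is due to Birman and
Solomyak \cite{BS}. Lemma \ref{orbit} is a quantitative form of the observation in
\cite[\S\,4]{MNP3} that, by strict convexity, $T_1-T_0$ vanishes on the unitary
part of an interior point of the segment; the telescoping sum in its proof is
familiar from \cite{SNF}. The duality in Lemma \ref{dual} is standard, see
\cite{AP1}. That an operator Lipschitz function has a trace class Hankel matrix is
a result of Peller \cite{Pe1}, which we reprove in Lemma \ref{hankel}. Spectral
shift is treated as a functional on $\CA$ in \cite{PSS} and \cite{MNP2}, and the
F. and M. Riesz theorem is applied to it in \cite{MNP3}. The step that we have not
seen elsewhere is the use of this Hankel matrix, through \eqref{fact}, to
approximate $f(T_1)-f(T_0)$ in the trace norm.

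\section{\bf Trace norm approximation for arbitrary functions in $\OLA$}

We write $\|\cdot\|_1$ for the norm of $\bS_1$. Fix contractions $T_0$ and $T_1$ on
a Hilbert space $\h$ with $K=T_1-T_0\in\bS_1$. Put $T_t=T_0+tK$ for $0\le t\le1$,
and take the Schmidt expansion
$$
K=\sum_j s_jR_j,\qquad R_j=(\,\cdot\,,v_j)u_j,\qquad s_j>0,\qquad
\sum_js_j=\|K\|_1,
$$
where $\{u_j\}$ and $\{v_j\}$ are orthonormal systems.

\begin{lem}\label{orbit}
For $0<t<1$, $x\in\h$ and each $j$,
$$
\sum_{n\ge0}|(T_t^nx,v_j)|^2\le\frac{\|x\|^2}{s_j^2\,t(1-t)}
\qquad\text{and}\qquad
\sum_{n\ge0}|(x,T_t^nu_j)|^2\le\frac{\|x\|^2}{s_j^2\,t(1-t)}.
$$
\end{lem}

\begin{proof}
For $y\in\h$ we have $s_j|(y,v_j)|\le\|Ky\|$ and
$$
\|T_ty\|^2+t(1-t)\|Ky\|^2=(1-t)\|T_0y\|^2+t\|T_1y\|^2\le\|y\|^2.
$$
So $s_j^2\,t(1-t)|(y,v_j)|^2\le\|y\|^2-\|T_ty\|^2$. Put $y=T_t^nx$ and sum over $n$;
the right side telescopes. The second inequality is the first one for the pair
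$(T_0^*,T_1^*)$.
\end{proof}

Call $g(z)=\sum_k\widehat g(k)z^k$ {\it regular} if it is analytic in a disk of
radius greater than one. For such $g$, a contraction $T$ and a bounded operator
$X$, put
$$
\cD_g(T)X=\frac{d}{ds}\,g(T+sX)\Big|_{s=0}
=\sum_{m,n\ge0}\widehat g(m+n+1)\,T^mXT^n .
$$
Since $\sum k|\widehat g(k)|<\infty$, the series converges absolutely in the
operator norm, and in $\bS_1$ if $X\in\bS_1$. Termwise integration gives
\begin{equation}\label{path}
g(T_1)-g(T_0)=\int_0^1\cD_g(T_t)K\,dt=\sum_js_j\int_0^1\cD_g(T_t)R_j\,dt,
\end{equation}
where the integrands are continuous $\bS_1$-valued functions.

Let $\Gamma_g$ be the Hankel matrix $\{\widehat g(m+n+1)\}_{m,n\ge0}$, acting on
$\ell^2$. Suppose that $u,v\in\h$ are such that
$$
Ax=\{(x,T^mu)\}_{m\ge0}\qquad\text{and}\qquad Bx=\{(T^nx,v)\}_{n\ge0}
$$
define bounded operators from $\h$ to $\ell^2$. Then $A^*c=\sum_mc_mT^mu$. For
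$R=(\,\cdot\,,v)u$ we have $T^mRT^nx=(T^nx,v)T^mu$, and therefore
\begin{equation}\label{fact}
\cD_g(T)R=A^*\Gamma_gB.
\end{equation}

In the rest of this section $f$ satisfies \eqref{OL}, and $f_r(z)=f(rz)$ for
$0<r<1$. Each $f_r$ is regular.

\begin{lem}\label{dual}
$\|\cD_{f_r}(T)X\|_1\le L\|X\|_1$ for every contraction $T$ and every $X\in\bS_1$.
\end{lem}

\begin{proof}
Let $Y$ be bounded. For small $s$ the operator $r(T+sY)$ is a contraction, so
\eqref{OL} gives $\|f_r(T+sY)-f_r(T)\|\le L|s|\,\|Y\|$. Thus
$\|\cD_{f_r}(T)Y\|\le L\|Y\|$. The coefficients of the series are symmetric in $m$
and $n$, whence
\begin{equation}\label{sym}
\trace\big(Y\cdot\cD_{f_r}(T)X\big)=\trace\big(X\cdot\cD_{f_r}(T)Y\big).
\end{equation}
Now take the supremum of the modulus over $\|Y\|\le1$.
\end{proof}

\begin{lem}\label{hankel}
The matrices $\Gamma_{f_r}$ converge in $\bS_1$ as $r\to1$.
\end{lem}

\begin{proof}
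Apply \eqref{fact} to the bilateral shift $T$ on $\ell^2(\Z)$ with $u=v=e_0$. Here
$Ax=\{x_m\}_{m\ge0}$ and $Bx=\{x_{-n}\}_{n\ge0}$, so $AA^*=BB^*=I$, and Lemma
\ref{dual} gives $\|\Gamma_{f_r}\|_1\le L$. Closed balls of $\bS_1$ are closed in
the weak operator topology, so the entrywise limit $\Gamma_f$ belongs to $\bS_1$.
Finally, $\Gamma_{f_r}=rM_r\Gamma_fM_r$ with $M_r=\operatorname{diag}(1,r,r^2,\dots)$,
and $\|M_rXM_r-X\|_1\to0$ for $X$ of rank one, hence for all $X\in\bS_1$.
\end{proof}

\begin{thm}\label{approx}
If $f\in\OLA$, then $f(T_1)-f(T_0)\in\bS_1$, and
$f_r(T_1)-f_r(T_0)\to f(T_1)-f(T_0)$ in $\bS_1$ as $r\to1$.
\end{thm}

\begin{proof}
Let $g=f_r-f_\rho$. We estimate $\|\cD_g(T_t)R_j\|_1$ in two ways: by Lemma
\ref{dual}, and by \eqref{fact} together with Lemma \ref{orbit}. Then \eqref{path}
yields
$$
\|g(T_1)-g(T_0)\|_1\le
\sum_js_j\int_0^1\min\Big\{2L,\ \frac{\|\Gamma_g\|_1}{s_j^2\,t(1-t)}\Big\}\,dt .
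$$
By Lemma \ref{hankel}, $\|\Gamma_g\|_1\to0$ as $r,\rho\to1$. Since
$\sum s_j<\infty$, the right side tends to zero by dominated convergence. So
$f_r(T_1)-f_r(T_0)$ has a limit in $\bS_1$. By \eqref{OL}, its limit in the
operator norm is $f(T_1)-f(T_0)$.
\end{proof}

\section{\bf Existence of a spectral shift function}

\begin{thm}\label{exist}
The pair $(T_0,T_1)$ has a spectral shift function $\bxi$ with
$\int_\T|\bxi(\z)|\,|d\z|\le\|K\|_1$.
\end{thm}

\begin{proof}
For an analytic polynomial $p$ put
$$
\lambda_j(p)=\int_0^1\big(p(T_t)u_j,v_j\big)\,dt .
$$
We have $\trace(T_t^mR_jT_t^n)=(T_t^{m+n}u_j,v_j)$, so \eqref{path} gives
\begin{equation}\label{poly}
\trace\big(p(T_1)-p(T_0)\big)=\sum_js_j\lambda_j(p').
\end{equation}
By von Neumann's inequality and the Hahn--Banach theorem, $\lambda_j$ is
represented by a measure $\mu_j$ on $\T$ of total variation at most one. By Lemma
\ref{orbit} and Minkowski's inequality,
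$$
\Big(\sum_{n\ge0}|\lambda_j(z^n)|^2\Big)^{1/2}
\le\int_0^1\frac{dt}{s_j\sqrt{t(1-t)}}<\infty .
$$
Hence $\lambda_j$ is also represented by $w_j\,d\z$, where
$w_j=\frac1{2\pi\ri}\sum_{n\ge0}\lambda_j(z^n)\z^{-n-1}\in L^2(\T)$. The F. and M.
Riesz theorem, applied to the difference, shows that every measure representing
$\lambda_j$ is absolutely continuous. In particular $d\mu_j=\bxi_j\,d\z$ with
$\int_\T|\bxi_j|\,|d\z|\le1$. By \eqref{poly}, $\bxi=\sum_js_j\bxi_j$ is the
required function.
\end{proof}

\section{\bf The main result}

\begin{thm}[Malamud, Neidhardt and Peller]\label{main}
Every pair of contractions $(T_0,T_1)$ with $T_1-T_0\in\bS_1$ has a spectral shift
function. If $\bxi$ is any one of them and $f\in\OLA$, then
$f(T_1)-f(T_0)\in\bS_1$ and
$$
\trace\big(f(T_1)-f(T_0)\big)=\int_\T f'(\z)\bxi(\z)\,d\z .
$$
\end{thm}

\begin{proof}
Existence is Theorem \ref{exist}. Since $\|T_1^k-T_0^k\|_1\le k\|K\|_1$, we may
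sum the Taylor series of $f_r$ in \eqref{tf} to get
$$
\trace\big(f_r(T_1)-f_r(T_0)\big)=\int_\T rf'(r\z)\bxi(\z)\,d\z .
$$
Let $r\to1$. Use Theorem \ref{approx} on the left, and dominated convergence with
$|f'|\le L$ on the right.
\end{proof}

The proof of the main theorem is now complete. Two complements accompany it in
\cite{MNP1}, and we show that they also follow from the formulae above. The first
says that $\OLA$ is the largest possible class. The direct sum argument is
standard, cf.\ \cite{AP1}.

\begin{prop}
Let $f\in\CA$. If $f(P)-f(Q)\in\bS_1$ for all contractions $P$ and $Q$ with
$P-Q\in\bS_1$, then $f\in\OLA$.
\end{prop}

\begin{proof}
We claim that $\|f(P)-f(Q)\|_1\le C\|P-Q\|_1$ with one constant $C$. If not, choose
pairs with $\|f(P_n)-f(Q_n)\|_1>2^n\|P_n-Q_n\|_1$. Cutting the segment $[P_n,Q_n]$
into equal pieces and keeping a suitable one, we may assume
$\|P_n-Q_n\|_1\le2^{-n}$. Take $k_n$ copies of the $n$th pair, where
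$2^{-n}\le k_n\|P_n-Q_n\|_1\le2^{1-n}$. The direct sum of all these pairs
contradicts the hypothesis.

Differentiating as in Lemma \ref{dual}, we get
$\|\cD_{f_r}(T)X\|_1\le C\|X\|_1$, and then $\|\cD_{f_r}(T)Y\|\le C\|Y\|$ by
\eqref{sym}. The first equality in \eqref{path} holds in the operator norm for any
two contractions. It gives $\|f_r(P)-f_r(Q)\|\le C\|P-Q\|$, and we let $r\to1$.
\end{proof}

The second complement concerns the sign of $\im\bxi$. We follow the decomposition
used in \cite[\S\,9]{MNP3}. Here, and only here, we quote Krein's theorem
\cite{Kr2}: two unitary operators with trace class difference have a real spectral
shift function.

\begin{prop}\label{sign}
If $T_0$ is unitary, $\bxi$ can be chosen with $\im\bxi\ge0$. If $T_1$ is unitary,
it can be chosen with $\im\bxi\le0$.
\end{prop}

\begin{proof}
Interchanging the operators replaces $\bxi$ by $-\bxi$, so let $T_0$ be unitary.
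Then $T_1$ is Fredholm of index zero, so $T_1=V|T_1|$ with $V$ unitary. Also
$0\le I-|T_1|\le I-T_1^*T_1\in\bS_1$. Let $G=\sum_jc_j(\,\cdot\,,e_j)e_j$ be the
part of the spectral expansion of $I-|T_1|$ with eigenvalues $c_j\in(0,1/2]$, and
put $W=V(I-G)$. Spectral shift functions add along the chain $T_0,V,W,T_1$.

The pair $(T_0,V)$ has a real one by Krein's theorem. The operator $T_1-W$ has
finite rank, so for $(W,T_1)$ the proof of Theorem \ref{exist} gives the spectral
shift function $w=\sum s_jw_j$, with $\overline w\in H^2$. Then $w+\overline w$ is
a real one.

For $(V,W)$ the segment is $W_t=V(I-tG)$, and we may take $s_j=c_j$, $v_j=e_j$ and
$u_j=-Ve_j=-(1-tc_j)^{-1}W_te_j$. Thus $\lambda_j(p)=-\kappa_j(zp)$, where
$$
\kappa_j(q)=\int_0^1(1-tc_j)^{-1}\big(q(W_t)e_j,e_j\big)\,dt .
$$
The norm of $\kappa_j$ equals $\kappa_j(1)\le2$, so a norm preserving extension of
$\kappa_j$ to $C(\T)$ is a positive measure $\sigma_j$. The measure
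$-\z\,d\sigma_j$ represents $\lambda_j$ and is therefore absolutely continuous.
Hence $d\sigma_j=h_j|d\z|$ with $h_j\ge0$, and $-\z\,d\sigma_j=\ri h_j\,d\z$. By
\eqref{poly}, $\ri\sum_jc_jh_j$ is a spectral shift function for $(V,W)$.
\end{proof}

{\bf Remark.} The signs in Proposition \ref{sign} agree with \cite{MNP3}. In
\cite[Theorem 3.1]{MNP1} they are printed the other way round, and that version
fails. Take $T_0=I$ and $T_1=\operatorname{diag}(1-b_j)$, where $0<b_j<1$,
$\sum b_j<\infty$ and $\sum b_j\log(1/b_j)=\infty$. Apply \eqref{tf} to a function
$f$ with $zf'(z)=-\log(1-rz)$. The left side tends to $-\infty$ as $r\to1$. On
$\T$, the real part of $zf'$ is at least $-\log2$ and its imaginary part has
modulus at most $\pi/2$. So if $\im\bxi\le0$, the real part of the right side stays
bounded below, a contradiction.

\begin{thebibliography}{MNP4}

\bibitem[AP1]{AP1} A.B. Aleksandrov and V.V. Peller, {\it Operator Lipschitz
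functions}, Russian Math. Surveys {\bf71} (2016), 605--702.

\bibitem[AP2]{AP2} A.B. Aleksandrov and V.V. Peller, {\it Krein's trace formula for
unitary operators and operator Lipschitz functions}, Funct. Anal. Appl. {\bf50}
(2016), 167--175.

\bibitem[BS]{BS} M.Sh. Birman and M.Z. Solomyak, {\it Remarks on the spectral shift
function}, J. Soviet Math. {\bf3} (1975), 408--419.

\bibitem[CS]{CS} A. Chattopadhyay and K.B. Sinha, {\it Trace formula for
contractions and it's representation in $\dd$}, arXiv:2102.06498.

\bibitem[F]{F} Yu.B. Farforovskaya, {\it An example of a Lipschitz function of a
self-adjoint operator, yielding a nonnuclear increment under a nuclear
perturbation}, J. Soviet Math. {\bf4} (1975), no.~4.

\bibitem[Ko]{Ko} P. Koosis, {\it Introduction to $H_p$ spaces}, Cambridge Univ.
Press, 1980.

\bibitem[Kr1]{Kr1} M.G. Krein, {\it On a trace formula in perturbation theory},
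Mat. Sbornik {\bf33} (1953), 597--626.

\bibitem[Kr2]{Kr2} M.G. Krein, {\it On perturbation determinants and a trace
formula for unitary and self-adjoint operators}, Dokl. Akad. Nauk SSSR {\bf144}
(1962), 268--271.

\bibitem[L]{L} I.M. Lifshits, {\it On a problem in perturbation theory connected
with quantum statistics}, Uspekhi Mat. Nauk {\bf7} (1952), 171--180.

\bibitem[MN]{MN} M. Malamud and H. Neidhardt, {\it Trace formulas for additive and
non-additive perturbations}, Adv. Math. {\bf274} (2015), 736--832.

\bibitem[MNP1]{MNP1} M. Malamud, H. Neidhardt and V. Peller, {\it A trace formula
for functions of contractions and analytic operator Lipschitz functions},
arXiv:1705.04782.

\bibitem[MNP2]{MNP2} M.M. Malamud, H. Neidhardt and V.V. Peller, {\it Analytic
operator Lipschitz functions in the disk and a trace formula for functions of
contractions}, arXiv:1705.07225.

\bibitem[MNP3]{MNP3} M.M. Malamud, H. Neidhardt and V.V. Peller, {\it Absolute
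continuity of spectral shift}, J. Funct. Anal. {\bf276} (2019), 1575--1621;
arXiv:1802.10243.

\bibitem[MNP4]{MNP4} M.M. Malamud, H. Neidhardt and V.V. Peller, {\it Real spectral
shift functions for pairs of contractions and pairs of dissipative operators},
arXiv:2603.25242.

\bibitem[Pe1]{Pe1} V.V. Peller, {\it Hankel operators in the perturbation theory of
unitary and self-adjoint operators}, Funct. Anal. Appl. {\bf19} (1985), 111--123.

\bibitem[Pe2]{Pe2} V.V. Peller, {\it The Lifshitz--Krein trace formula and operator
Lipschitz functions}, Proc. Amer. Math. Soc. {\bf144} (2016), 5207--5215.

\bibitem[PSS]{PSS} D. Potapov, A. Skripka and F. Sukochev, {\it Higher order
spectral shift for contractions}, arXiv:1210.8227.

\bibitem[SNF]{SNF} B. Sz.-Nagy and C. Foia\c s, {\it Harmonic analysis of operators
on Hilbert space}, North-Holland, 1970.

\end{thebibliography}

\end{document}
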